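\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\E}{{\bf E}}
\newcommand{\Prob}{{\bf P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title{Estimates for moments of Gaussian Hermitian matrices\\ by a single injection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Khorunzhiy's non-asymptotic estimate for the moments
of the Gaussian Unitary Ensemble (GUE), with the optimal constant $1/12$.
After the Wick formula, the proof consists of one injection between pairings.
This is an exchange of two adjacent blocks, taken from Chapuy's work on one-face maps.
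We need no orthogonal polynomials, no covariance estimates, and no exact
enumeration beyond that of the Catalan numbers.

The same injection gives the corresponding estimate for Gaussian band matrices
of width $b$, and the convergence of their spectral norm when $\log N\ll b\ll N$.
\end{abstract}

\section{Introduction}

Let $H_N$ be a random Hermitian matrix of size $N$. We study its even moments
\[
M_{2k}^{(N)}=\E\Big\{\frac1N\Tr H_N^{2k}\Big\}.
\]
What they reveal about the spectrum depends on how fast $k$ grows with $N$.
For fixed $k$ they describe the limiting eigenvalue distribution, as in the work
of Wigner \cite{W}. For $k\gg\log N$ they control the spectral norm \cite{G,FK}.
For $k$ of order $N^{2/3}$ they resolve individual eigenvalues at the edge \cite{S}.

Khorunzhiy \cite{Kh} proved estimates that cover these regimes at once and hold
for finite $N$. His main result, for GUE, says that for every $\alpha>1/12$
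there is $\chi>0$ such that
\begin{equation}\label{eq:main}
M_{2k}^{(N)}\le\Big(1+\alpha\,\frac{k(k^2-1)}{N^2}\Big)m_k
\qquad\text{whenever}\quad \frac{k^3}{N^2}\le\chi ,
\end{equation}
where $m_k$ is the moment of order $2k$ of the semicircle law.
The purpose of this article is to give a simpler proof of \eqref{eq:main}
and of its analogue for band matrices.

Section 2 treats GUE. The complete proof of \eqref{eq:main} is in
subsections 2.1--2.3 and uses no outside result except the Wick formula.
Section 3 treats band matrices. Section 4 contains an auxiliary estimate that is
needed only for band profiles of integral less than one.
The orthogonal and anti-symmetric ensembles, also studied in \cite{Kh},
are not considered here.

\subsection{GUE and the semicircle law}

We keep the normalization of \cite{Kh}. The density of GUE is proportional to
$\exp\{-2N\Tr H^2\}$, so the entries are centered, jointly Gaussian, and
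\begin{equation}\label{eq:cov}
\E\{H_{xy}H_{x'y'}\}=\frac1{4N}\,\delta_{xy'}\,\delta_{yx'} .
\end{equation}
The semicircle law then lives on $[-1,1]$, and its even moments are
\[
m_k=4^{-k}C_k,\qquad C_k=\frac1{k+1}\binom{2k}{k}.
\]
The Catalan number $C_k$ counts the correct bracketings with $k$ pairs of
brackets, or equivalently the rooted plane trees with $k$ edges.

\subsection{Earlier proofs of the estimate for GUE}

The proof in \cite{Kh} integrates by parts. This couples the moments to centered
products of any number of traces, and all these quantities are bounded together
by a double induction.

A shorter route, also noted in \cite{Kh}, starts from the recurrence of
Harer and Zagier \cite{HZ} for $\beta_k=M^{(N)}_{2k}/m_k$,
\[
\beta_k=\beta_{k-1}+\frac{k(k-1)}{4N^2}\,\beta_{k-2}.
\]
It implies \eqref{eq:main}, and both theorems of section 2, in a few lines
(see \cite{L} for such arguments). The work then lies in the recurrence.
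It can be derived from the joint law of the eigenvalues and identities for
Hermite polynomials \cite{HT}, from characters of the symmetric group \cite{P},
from Eulerian circuits \cite{La}, from bijections \cite{GN,CFF}, or from the
Ginibre ensemble \cite{DM}. Each of these proofs determines exactly the number
$\epsilon_g(k)$ of one-face maps of genus $g$ with $k$ edges, for all $g$.

Our point is that the exact count can be bypassed. The inequality
\begin{equation}\label{eq:genus}
2g\,\epsilon_g(k)\le\binom{k+1}{3}\,\epsilon_{g-1}(k)
\end{equation}
already gives \eqref{eq:main} with the optimal constant, and it has a direct
proof of half a page.

The operation behind \eqref{eq:genus} is due to Chapuy \cite{C}.
The exchange of blocks, the choice of the three cut points and the factor $2g$
in section 2 are his slicing of a trisection and his trisection lemma.
Chapuy divides trisections into two types, constructs a bijection for each type,
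and iterates to express $\epsilon_g(k)$ through all lower genera.
Inequality \eqref{eq:genus} could be extracted from those two bijections.
Chen and Reidys \cite{CR} recast the construction in terms of exceedances and
block transpositions, and our language is close to theirs.
Louf \cite{Lo} uses a single slicing as an injection into maps with three
arbitrary marked corners, which costs a constant factor in \eqref{eq:genus}.

What we add is to stop after one slicing and to check directly that its three
cut points fall in a set of exactly $k+1$ elements. This keeps the sharp
constant. It also removes the two types, the iteration, and the inverse
construction from the proof of \eqref{eq:main}. No facts about maps or
surfaces are used below.

\subsection{Band random matrices}

For band matrices of width $b$, an estimate of the form \eqref{eq:main} with $b$
in place of $N$ is given in \cite{Kh}. It is used there to show that the
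spectral norm converges when $b\gg(\log N)^{3/2}$. The weaker condition
$b\gg\log N$ was reached later; see \cite{So,BvH}.
Brailovskaya and van Handel \cite{BrvH} showed that the moments for any variance
profile are dominated by those of a suitable GUE matrix, by comparing the Wick
expansions term by term. They then apply the bounds that come from the
Harer--Zagier recurrence. In section 3 we make the same comparison by means of
a spanning tree, and use \eqref{eq:genus} in place of the recurrence.

\section{The Gaussian Unitary Ensemble}

\subsection{Main results and the scheme of the proof}

Throughout, $k\ge1$. In this section we write $z=k(k^2-1)/(12N^2)$.

\begin{theorem}\label{th:gue}
For all $k$ and $N$,
\begin{equation}\label{eq:exp}
M_{2k}^{(N)}\le m_k\,e^{z}.
\end{equation}
Consequently, for every $\alpha>1/12$, estimate \eqref{eq:main} holds with
$\chi=12\log(12\alpha)$.
\end{theorem}

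The next statement shows that $1/12$ cannot be lowered. It is not used in the
proof of Theorem \ref{th:gue}.

\begin{theorem}\label{th:sharp}
For all $k$ and $N$ we have $M_{2k}^{(N)}\ge m_k(1+z)$. Hence
$M_{2k}^{(N)}=m_k(1+z+O(z^2))$, uniformly for $z\le1$.
\end{theorem}

These two statements contain Theorems 2.1 and 2.2 of \cite{Kh}.
To prove them we write the moment as a sum over pairings, interpret the power of
$1/N$ as a number of marked elements, and use each marked element to lower this
power by two.

A \emph{pairing} is an involution $\pi$ of the list $0,1,\dots,2k$ whose only
fixed point is $0$. Associate with it the permutation
\[
\rho(j)=\pi(j)-1 \pmod{2k+1}.
\]
Thus $\rho(j)$ is the cyclic predecessor of $\pi(j)$ in the list. The
\emph{defect} of $\pi$ is
\[
d(\pi)=k+1-(\text{number of cycles of }\rho),
\]
and $n_d$ denotes the number of pairings of defect $d$. (In the notation of the
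introduction, $n_{2g}=\epsilon_g(k)$.)

Write $\Tr H^{2k}$ as the sum of $H_{x_0x_1}H_{x_1x_2}\cdots H_{x_{2k-1}x_{2k}}$
over all indices with $x_0=x_{2k}$. By the Wick formula, the expectation of
this product is the sum, over all pairings of its factors, of the products of
covariances. By \eqref{eq:cov}, a pair $\{i,j\}$ contributes $1/(4N)$ if
$x_j=x_{i-1}$ and $x_i=x_{j-1}$, and zero otherwise. Together with $x_0=x_{2k}$,
these conditions say that $x$ is constant on the cycles of $\rho$.
There are $N^{k+1-d(\pi)}$ such $x$, so
\begin{equation}\label{eq:wick}
M_{2k}^{(N)}=4^{-k}\sum_{d}n_d\,N^{-d}.
\end{equation}

Call $j$ an \emph{opener} if $\pi(j)\ge j$, or equivalently $\rho(j)\ge j$.
Every pairing has exactly $k+1$ openers: the element $0$ and the smaller
element of each pair. The minimum of each cycle of $\rho$ is an opener.
Call the remaining openers \emph{extra}. Then
\begin{equation}\label{eq:extra}
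d(\pi)=\text{number of extra openers of }\pi .
\end{equation}
In particular, $n_d=0$ for $d<0$.

\subsection{The injection}

\begin{proposition}\label{pr:inj}
For every $d\ge1$,
\begin{equation}\label{eq:inj}
d\,n_d\le\binom{k+1}{3}\,n_{d-2}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:extra}, the left side counts pairings $\pi$ of defect $d$ with a
marked extra opener $q$. The right side counts pairings of defect $d-2$ with
three marked openers. We inject the first set into the second.

Let $p<q$ be the minimum of the cycle of $q$, and let
$\Gamma=\{\rho(q),\rho^2(q),\dots,p\}$ be the part of this cycle after $q$, up
to and including $p$. Since $q$ is an opener and is not fixed by $\rho$, we have
$\rho(q)>q$. Let $r$ be the smallest element of $\Gamma$ that exceeds $q$.
Then $p<q<r$, the cycle has the form $(p\dots q\dots r\dots)$, and
\begin{equation}\label{eq:gamma}
\rho(q),\ \rho(r)\in\Gamma\subset[p,q)\cup[r,2k].
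\end{equation}
Cut the list into the blocks
\[
J_1=[0,p],\qquad J_2=(p,q],\qquad J_3=(q,r],\qquad J_4=(r,2k],
\]
of which the last may be empty. Rearrange it as $J_1J_3J_2J_4$, keeping the
same elements paired. Renumbering the new list by $0,\dots,2k$ gives a pairing
$\pi'$. In the two checks below the elements keep their old names.

\emph{The defect drops by two.} Only three elements change their cyclic
predecessor: those that followed $q,r,p$ now follow $p,q,r$, respectively.
So the arrows of $\rho$ that ended at $q,r,p$ now end at $p,q,r$.
The cycle $(p\dots q\dots r\dots)$ splits into $(p\dots)(q\dots)(r\dots)$,
and the other cycles are unchanged.

\emph{The elements $p,q,r$ are openers of the new list.}
The element $p$ was an opener, and nothing before it has moved.
By \eqref{eq:gamma} and $\rho(q)>q$, we have $\rho(q)\ge r$.
So $\pi(q)=\rho(q)+1$ lies in $J_4$, which comes after $q$.
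By \eqref{eq:gamma} again, $\pi(r)=\rho(r)+1$ lies in $J_2\cup J_4$,
which now comes after $r$.

Mark these three openers of $\pi'$. Their new positions are $p<p+r-q<r$, and
these determine $p$, $q$ and $r$. We can therefore undo the exchange and
recover $\pi$ and $q$.
\end{proof}

\begin{example}
For the pairs $\{1,3\},\{2,4\}$ we have $\rho=(0\;4\;1\;2\;3)$, with extra
openers $1$ and $2$. They give the lists $0,2,1,3,4$ and $0,3,1,2,4$, that is,
the two bracketings $(())$ and $()()$.
\end{example}

\subsection{Proof of Theorem \ref{th:gue}}

We first recall why $n_0=C_k$. If $\pi(j)=j+1$, erasing $j$ and $j+1$ removes
the fixed point $j$ of $\rho$ and shortens the cycle through $j+1$, so it
preserves the defect. A pairing of defect zero has $k+1$ cycles on $2k+1$
points. One of them is a fixed point, which gives such a pair.
Hence $d(\pi)=0$ exactly when all pairs can be erased by successive removal of
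adjacent pairs, that is, when $\pi$ is a correct bracketing.

Starting from $n_{-1}=0$ and $n_0=C_k$, Proposition \ref{pr:inj} gives
\begin{equation}\label{eq:count}
n_{2g+1}=0,\qquad n_{2g}\le\frac{C_k}{g!}\Big(\frac{k(k^2-1)}{12}\Big)^{g}.
\end{equation}
Substituting this in \eqref{eq:wick} proves \eqref{eq:exp}.
If $k^3/N^2\le12\log(12\alpha)$, then $e^z\le12\alpha$, and so
$e^z\le1+ze^z\le1+12\alpha z$. This is \eqref{eq:main}. \qed

\subsection{Proof of Theorem \ref{th:sharp}}

By \eqref{eq:wick}, it suffices to show that the injection is onto when $d=2$.
Take a pairing of defect zero with three marked openers. Write its list as
$J_1J_3J_2J_4$, where $J_1,J_3,J_2$ end at the marked openers, called $p,r,q$.
By \eqref{eq:extra} each of them is the earliest element of its cycle.
So the three cycles are distinct. The rest of the cycle of $p$ avoids $J_1$,
the rest of the cycle of $r$ lies in $J_2\cup J_4$, and the rest of the cycle
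of $q$ lies in $J_4$.

Passing to the list $J_1J_2J_3J_4$ merges these cycles into
$(p\dots q\dots r\dots)$, with minimum $p$, and gives a pairing of defect two.
Its $\rho(q)$ equals $r$ or lies in $J_4$, so $q$ is an extra opener.
The set $\Gamma$ meets $J_3$ only in $r$. The rule of Proposition \ref{pr:inj}
therefore selects $p$ and $r$, and returns the marked pairing we started with. \qed

\section{Gaussian band matrices}

Let $H$ be a centered Gaussian Hermitian matrix of size $N$ with
\begin{equation}\label{eq:covU}
\E\{H_{xy}H_{x'y'}\}=\tfrac14\,U_{xy}\,\delta_{xy'}\,\delta_{yx'},
\end{equation}
where $U$ is symmetric with non-negative entries. Denote its moments by $M_{2k}$.
The band ensemble $H^{(N,b)}$ of \cite{Kh}, with moments $M_{2k}^{(N,b)}$,
is the case
\[
U_{xy}=\frac1b\,u\Big(\frac{x-y}{b}\Big).
\]
Here $u:\mathbb R\to[0,1]$ is a fixed even function, non-increasing on
$[0,\infty)$, with integral $u_1\in(0,\infty)$. Put
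\[
s_b=\frac1b\sum_{l\in\mathbb Z}u\Big(\frac lb\Big),\qquad
\hat u_1=s_b+\frac1b,\qquad \hat u=\max\{\hat u_1,1/8\}.
\]
Monotonicity gives $|s_b-u_1|\le1/b$. In particular, $\hat u_1\ge u_1$.

\subsection{Main results}

\begin{theorem}\label{th:prof}
Suppose that $U_{xy}\le1/b$ and $\sum_yU_{xy}\le s$ for all $x,y$. Then for all $k$,
\begin{equation}\label{eq:prof}
M_{2k}\le s^k m_k\exp\Big\{\frac{k(k^2-1)}{12\,b^2s^2}\Big\}.
\end{equation}
\end{theorem}

From this we recover Theorem 4.1 of \cite{Kh}.

\begin{theorem}\label{th:band}
For every profile $u$ and every $\alpha>1/12$ there is $\theta>0$ such that
\begin{equation}\label{eq:band}
M_{2k}^{(N,b)}\le\Big(1+\alpha\hat u\,\frac{(k+1)^3}{b^2}\Big)\hat u_1^{\,k}\,m_k
\qquad\text{whenever}\quad\frac{(k+1)^3}{b^2}\le\theta .
\end{equation}
If $u_1\ge1$, one can take $\theta=12\log(12\alpha)$.
\end{theorem}

The case $u_1\ge1$ includes the usual band matrices, for which $u$ is the
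indicator of $(-1/2,1/2)$.

\subsection{Moment estimates}

\begin{proof}[Proof of Theorem \ref{th:prof}]
Let $G_\pi$ be the multigraph whose vertices are the cycles of $\rho$, with one
edge for each pair $\{i,j\}$, joining the cycles that contain $i$ and $j$.
It is connected, because $j-1$ lies in the cycle of $\pi(j)$ for every $j\ge1$.
The computation that led to \eqref{eq:wick} now gives
\begin{equation}\label{eq:wickU}
M_{2k}=4^{-k}\sum_\pi w(\pi),\qquad
w(\pi)=\frac1N\sum_x\ \prod_{\text{edges }vv'}U_{x_vx_{v'}},
\end{equation}
where $x$ runs over the labellings of the vertices of $G_\pi$ by $1,\dots,N$.

If $\pi$ has defect $d$, a spanning tree of $G_\pi$ has $k-d$ edges.
Bound the factors of the other $d$ edges by $1/b$, and then sum over the labels,
removing one leaf of the tree at a time. This gives
\begin{equation}\label{eq:w}
w(\pi)\le s^k(bs)^{-d}.
\end{equation}
Now \eqref{eq:count} yields \eqref{eq:prof}.
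\end{proof}

\begin{proof}[Proof of Theorem \ref{th:band}]
Put $y=(k+1)^3/b^2$. If $u_1\ge1$, apply \eqref{eq:prof} with
$s=\hat u_1\ge1$. The exponential factor is at most $e^{y/12}$, which is at most
$1+\alpha y$ for $y\le12\log(12\alpha)$. Since $\hat u\ge1$, this proves
\eqref{eq:band}. If $u_1<1$, apply Proposition \ref{pr:small} below with
$\vep=\alpha/8$.
\end{proof}

\subsection{The spectral norm}

Estimate \eqref{eq:prof} puts no restriction on $k$. It therefore gives
Theorem 4.2 of \cite{Kh} under the weaker condition mentioned in subsection 1.3.

\begin{theorem}
If $\log N\ll b\ll N$, then $\|H^{(N,b)}\|\to\sqrt{u_1}$ with probability one.
\end{theorem}

\begin{proof}
Write $H=H^{(N,b)}$ and $s=s_b$, and fix $\vep>0$. Take
$k=\lceil bs\sqrt\vep\,\rceil$, so that $k\le2bs\sqrt\vep$ for large $N$.
Markov's inequality, \eqref{eq:prof} and $m_k\le1$ give
\[
\Prob\{\|H\|\ge e^{\vep}\sqrt s\}
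\le N\exp\Big\{\frac{k^3}{12b^2s^2}-2k\vep\Big\}
\le N\exp\{-bs\,\vep^{3/2}\}.
\]
This is summable in $N$, and $s\to u_1$. Hence $\limsup\|H\|\le\sqrt{u_1}$
almost surely.

The lower bound follows from two standard facts. First,
$M^{(N,b)}_{2k}\to u_1^km_k$ for fixed $k$ when $1\ll b\ll N$; this is the
semicircle law for band matrices \cite{MPK}. Second, $\|H\|$ is a
$(4b)^{-1/2}$-Lipschitz function of independent standard Gaussian variables,
so Gaussian concentration \cite{L2} gives
\[
\Prob\big\{\big|\,\|H\|-\E\|H\|\,\big|>t\big\}\le2e^{-2bt^2}.
\]
Since $\E\|H\|^{2k}\ge M^{(N,b)}_{2k}$, these facts imply
$\liminf\E\|H\|\ge\sqrt{u_1}\,m_k^{1/(2k)}$ for every $k$, and
$m_k^{1/(2k)}\to1$. The concentration bound is summable in $N$, so
$\liminf\|H\|\ge\sqrt{u_1}$ almost surely.
\end{proof}

\section{Auxiliary estimates for profiles of small integral}

The coefficient of $k^3/b^2$ in \eqref{eq:prof} is $1/(12s^2)$. For $u_1<1$
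this can exceed the coefficient $\alpha\hat u$ in \eqref{eq:band}.
The following statement covers that case.

\begin{proposition}\label{pr:small}
For every profile $u$ and every $\vep>0$ there is $\theta>0$ such that
$M_{2k}^{(N,b)}\le(1+\vep y)\,\hat u_1^{\,k}m_k$ whenever
$y=(k+1)^3/b^2\le\theta$.
\end{proposition}

\begin{remark}
Here, and in Theorem \ref{th:band}, $\theta$ must depend on $u$.
If $u(0)=1$ and $u$ vanishes outside $(-1/b,1/b)$, then $H^{(N,b)}$ is diagonal,
$\hat u_1=2/b$, and the ratio
$M^{(N,b)}_{2k}/(\hat u_1^{\,k}m_k)=(2k-1)!!/(2^kC_k)$ is unbounded in $k$.
\end{remark}

The condition $y\le\theta$ forces $b\ge\theta^{-1/2}$, so we may take $b$ as
large as we wish. We write $s=s_b$ and assume $u_1/2\le s\le2u_1$.

\subsection{A random walk estimate}

Let $\xi_1,\xi_2,\dots$ be independent, with $\Prob\{\xi_i=l\}=u(l/b)/(bs)$
for $l\in\mathbb Z$. Put
\[
\kappa_h=\max_l\Prob\{\xi_1+\dots+\xi_h=l\}.
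\]
This sequence is non-increasing, and $\kappa_1\le1/(bs)$.

\begin{lemma}\label{le:walk}
For every $\delta>0$ there is $L$ such that $\kappa_L\le\delta/b$ for all large $b$.
\end{lemma}

\begin{proof}
Fix $t>0$ with $u(t)>0$, and put $\gamma=tu(t)/(2u_1)$ and $n=\lfloor bt\rfloor$.
For large $b$ we have $n\ge bt/2$, so $\Prob\{\xi_i=l\}\ge\gamma/(2n)$ for
$-n\le l<n$. We may therefore sample each step so that, with probability
$\gamma$, it has the form $\zeta-n\eta$. Here $\zeta$ is uniform on
$\{0,\dots,n-1\}$ and $\eta$ is an independent fair bit.

Condition on which of $\xi_2,\dots,\xi_L$ have this form. If at least $j$ do,
the sum has an independent summand $\zeta-n(\eta_1+\dots+\eta_j)$, whose atoms
are at most $1/(n\sqrt j)$. Otherwise we use the summand $\xi_1$. Thus
\[
b\,\kappa_L\le\frac{2}{t\sqrt j}
+\frac2{u_1}\,\Prob\{\operatorname{Bin}(L-1,\gamma)<j\}.
\]
Choose first $j$ and then $L$ large.
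\end{proof}

\subsection{Proof of Proposition \ref{pr:small}}

Fix $\delta>0$, and take $L$ from Lemma \ref{le:walk}. We improve \eqref{eq:w}
for the sum $W$ of $w(\pi)$ over the pairings of defect two.
For such $\pi$, each of the two extra openers leads to a bracketing $\pi'$,
whose graph $G_{\pi'}$ is the corresponding rooted plane tree $T$.
The graph $G_\pi$ is obtained from $T$ by identifying the three marked
vertices $p,q,r$.

Put independent copies of $\xi_1$ on the edges of $T$, and let $X_v$ be their
sum along the path from the root to $v$. Letting all labels in \eqref{eq:wickU}
except that of the root range over $\mathbb Z$, we get
\[
w(\pi)\le s^k\,\Prob\{X_p=X_q=X_r\}\le s^k\kappa_1\kappa_h ,
\]
where $h$ is the least distance between two marked vertices. For the last
inequality, rename the vertices so that $p,q$ are the closest pair. Then $r$ is
not on the path between them, so $X_r-X_p$ involves an edge that does not
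enter $X_q-X_p$. Condition on all the other edges.

Few marked trees have $h<L$. Let $C(\tau)=\sum_jC_j\tau^j$. Cutting along the
path from the root shows that the number of rooted plane trees with $k$ edges
and a marked vertex at height $h$ is
\[
[\tau^k]\,\tau^hC(\tau)^{2h+1}=\frac{2h+1}{2k+1}\binom{2k+1}{k-h}\le(2h+1)C_k .
\]
Moving the root to $p$ forgets only the old root corner, which has $2k$ possible
positions. Hence at most $2kL^2C_k$ choices of $(T,p,q)$ have $p$ and $q$ at
distance less than $L$, and there are at most $k+1$ choices of $r$.
Since the map of Proposition \ref{pr:inj} is injective,
\[
\frac{W}{s^kC_k}
\le\frac{\kappa_1}{2}\Big\{\binom{k+1}{3}\kappa_L+2k(k+1)L^2\kappa_1\Big\}
\le y\Big(\frac{\delta}{12s}+\frac{L^2}{s^2(k+1)}\Big).
\]
Choose $\delta$, and then $K$, so that the right side is at most $\vep y/2$ for
all $k\ge K$.

By \eqref{eq:count} and \eqref{eq:w}, the pairings of defect zero contribute at
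most $s^km_k$ to the moment. Those of defect at least four contribute at most
$s^km_k(e^{z}-1-z)$, where now $z=y/(12s^2)$. For small $\theta$ we have
$e^z-1-z\le\vep y/2$. As $s\le\hat u_1$, this proves the claim for $k\ge K$.

For $k<K$ and large $b$, estimate \eqref{eq:prof} gives directly
\[
M^{(N,b)}_{2k}\le s^km_k\exp\Big\{\frac{kK^2}{12b^2s^2}\Big\}
\le s^km_k\Big(1+\frac1{bs}\Big)^k=\hat u_1^{\,k}m_k .
\]
This completes the proof. \qed

\end{document}
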